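\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Bx}{\mathbf{x}}
\newcommand{\Ox}{\Omega_\Bx}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dV}{\,d\Bx\,dz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{A Short Proof of Singularity Formation in a 3D Model for
Incompressible Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hou, Shi and Wang proved that the inviscid, convection-free model of Hou and
Lei blows up in finite time under a mixed Dirichlet-Robin boundary condition.
We give a shorter proof. Their nonlinear differential inequality and its
analysis are replaced by a single quantity, which is monotone because
$\log w\le w-1$. The argument needs weaker hypotheses, and it bounds the
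lifespan by one constant for all the initial data that they consider.
\end{abstract}

\section{Introduction}

Singularity formation in 3D incompressible flow involves both vortex stretching
and convection, and model equations allow one to study the first without the
second. Hou and Lei \cite{HL09} obtained such a model by deleting convection
from a reformulation of the axisymmetric Navier-Stokes equations with swirl.
Hou, Shi and Wang \cite{HSW12} studied its inviscid Cartesian version,
\begin{align}
u_t&=2u\psi_z, \label{eq-u}\\
-\Delta\psi_t&=(u^2)_z. \label{eq-psi}
\end{align}
The domain is $\Omega=\Ox\times(0,b)$, where $\Ox=(0,a)^2$. On the bottom
face $\Gamma=\Ox\times\{0\}$ and on the rest of the boundary one imposes
\begin{equation}\label{bc}
(\psi_z+\beta\psi)|_\Gamma=0,\qquad \psi|_{\p\Omega\setminus\Gamma}=0.
\end{equation}
As in \cite{HSW12}, a \emph{solution} is a pair
$u\in C^1([0,T_b);H^2(\Omega))$, $\psi\in C^1([0,T_b);H^3(\Omega))$
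satisfying \eqref{eq-u}--\eqref{bc}. It is \emph{maximal} if it has no
extension to a longer interval. We write
\[
k=\frac{\sqrt2\,\pi}{a},\qquad
\phi_1(\Bx)=\sin\frac{\pi x_1}{a}\sin\frac{\pi x_2}{a},\qquad
\phi(\Bx,z)=\cosh(\al(b-z))\,\phi_1(\Bx).
\]
The purpose of this paper is to give a short proof of the following theorem.

\begin{theorem}\label{main}
Suppose that
\begin{equation}\label{par}
\beta>k\coth(kb),\qquad 0<\al<k,\qquad \al\beta\tanh(\al b)\le k^2,
\end{equation}
and put $\kappa=\al^2/(k^2-\al^2)$. Let $u_0\in H^2(\Omega)$ be positive in
$\Omega$ and zero on $\p\Omega$, and let $\psi_0\in H^3(\Omega)$ satisfy
\eqref{bc}. Assume that
\[
A:=\frac{\int_\Omega(\log u_0)\phi\dV}{\int_\Omega\phi\dV}>-\infty,\qquad
B:=\frac{\int_\Omega\psi_{0z}\phi\dV}{\int_\Omega\phi\dV}\ge0 .
\]
Then every maximal solution with data $(u_0,\psi_0)$ satisfies
\[
T_b\le e^{-A}\sqrt{\frac{e}{2\kappa}}
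\qquad\text{and}\qquad
\limsup_{t\uparrow T_b}\|u(t)\|_{H^2(\Omega)}=\infty .
\]
\end{theorem}

This contains the main result of \cite{HSW12}, Theorem 1.1 there (we use the
numbering of the arXiv version). That theorem assumes $A>0$, $B>0$ and
$\beta>k\coth(\pi b/a)$, and $\coth(\pi b/a)>\coth(kb)$. Its statement
specifies $\al$ by $\beta=k^2\tanh(\al b)/\al$, while its proof, given under
Theorem 3.2 of \cite{HSW12}, uses $\beta=k^2\coth(\al b)/\al$. Either relation
implies the last condition in \eqref{par}, so both readings are covered.
When $A\ge0$, we get the bound $T_b\le\sqrt{e/(2\kappa)}$, which does not
depend on the data.

The proof has two steps. The first is the linear inequality
\begin{equation}\label{key}
\int_\Omega\psi_{zt}\,\phi\dV\ \ge\ \kappa\int_\Omega u^2\phi\dV .
\end{equation}
For the second, fix $T<T_b$ and put $s=T-t$ and $w=2\kappa s^2u^2$. Then
\eqref{eq-u} and \eqref{key} give
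\[
\frac{d}{dt}\int_\Omega\left(2s^2\psi_z+s\log w-s\right)\phi\dV
\ \ge\ \int_\Omega(w-1-\log w)\,\phi\dV\ \ge\ 0 .
\]
The integral on the left tends to zero as $t\uparrow T$, so it is nonpositive
at $t=0$. This is the bound on $T$.

The weight $\phi$, the use of $\log u$, and the case of equality in
\eqref{key} are due to Hou, Shi and Wang. From that point, their proof
integrates twice in time and applies the Cauchy-Schwarz inequality to obtain
$F''\ge DF^2$ for an auxiliary function $F$. It then passes to a first
integral and compares with an elliptic integral. The one computation above
replaces all of these steps, and no differential inequality has to be solved.
The local theory also becomes shorter. We keep the sine expansion and the
Picard argument of \cite{HSW12}, but one energy estimate takes the place of the
Green's function, the convolution bounds and the induction on derivatives.
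No result of \cite{HSW12} is assumed.

Blow-up for the same model in axisymmetric domains was studied by Hou, Lei,
Luo, Wang and Zou \cite{HLLWZ} and by Hou and Lei \cite{HL12}. The arXiv
versions of both papers again use the Cauchy-Schwarz inequality and reduce the
problem to an ODE of the type $Y''=cY^2$. A one-dimensional analogue was
treated by Hou, Li, Shi, Wang and Yu \cite{HLSWY}. Testing against a positive
eigenfunction to prove blow-up goes back to Kaplan \cite{Kaplan}. Our use of a
weight that vanishes at time $T$, followed by a pointwise convexity inequality,
is borrowed from the test function method of Mitidieri and Pohozaev
\cite{MP01}. What is new here, as far as we know, is the monotone quantity for
this model, together with the observation that the boundary term behind
\eqref{key} has a favorable sign and need not vanish.

Section 2 contains the local theory and the proof of \eqref{key}, and Section 3
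proves Theorem \ref{main}. An elliptic estimate is proved in Appendix A.
Appendix B is a supplement on a discrete set of resonant values of $\beta$.
These are allowed by the statement of Theorem 1.1 in \cite{HSW12} but excluded
in its proof, and the lifespan bound does not depend on that appendix.

\section{Properties of the 3D model}

We use the standard facts that $H^2(\Omega)$ is a Banach algebra and embeds in
$C(\overline\Omega)$. For any solution, \eqref{eq-u} gives
\begin{equation}\label{exp}
u(t)=u_0\exp\Big(2\int_0^t\psi_z\,d\tau\Big).
\end{equation}
So $u$ remains positive in $\Omega$ and zero on $\p\Omega$ if $u_0$ is.

\subsection{Local well-posedness in $H^2$}

Let $W=H^2(\Omega)\cap H^1_0(\Omega)$, and let $V$ be the closed subspace of
$H^3(\Omega)$ defined by \eqref{bc}. For a pair $n=(n_1,n_2)$ of positive
integers put $\mu_n=\pi|n|/a$. We call $\beta>0$ \emph{resonant} if
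$\beta=\mu_n\coth(\mu_nb)$ for some $n$.

\begin{lemma}\label{elliptic}
Let $\beta>0$ be nonresonant. For each $f\in H^1_0(\Omega)$ there is a unique
$v=\K f\in V$ with $-\Delta v=f$, and $\|\K f\|_{H^3}\le C\|f\|_{H^1}$.
\end{lemma}

The proof is in Appendix A. We also need Picard's theorem in the following
form: an ODE with a locally Lipschitz right side on a Banach space has a unique
maximal solution for each initial value, and a solution that has a limit at a
finite time continues past that time.

\begin{theorem}\label{local}
Let $\beta>0$ be nonresonant. Each $(u_0,\psi_0)\in W\times V$ gives a unique
maximal solution. If $T_b<\infty$, then $\|u(t)\|_{H^2}$ is unbounded on
$[0,T_b)$.
\end{theorem}

\begin{proof}
For $u\in W$, the function $(u^2)_z=2uu_z$ lies in $H^1$ and has zero trace.
By \eqref{exp} and Lemma \ref{elliptic}, the problem is therefore equivalent to
the ODE
\[
(u,\psi)_t=\big(2u\psi_z,\ \K(u^2)_z\big)\qquad\text{in }W\times V.
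\]
The right side is a bounded quadratic map, so Picard's theorem applies. If
$T_b<\infty$ and $u$ is bounded in $W$, then $\psi_t$, $\psi$ and $u_t$ are
bounded in turn. Hence $(u,\psi)$ has a limit at $T_b$, which contradicts
maximality.
\end{proof}

\subsection{A weighted inequality for the 3D model}

\begin{lemma}\label{weighted}
Under \eqref{par}, every solution with $u_0\in W$ satisfies \eqref{key}.
\end{lemma}

\begin{proof}
Fix $t$, and put $p(z)=\int_{\Ox}\psi_t\phi_1\,d\Bx$ and
$q(z)=\int_{\Ox}u^2\phi_1\,d\Bx\ge0$. Since $-\Delta_\Bx\phi_1=k^2\phi_1$,
and both $\psi_t$ and $\phi_1$ vanish on the lateral boundary,
\eqref{eq-psi} and \eqref{bc} give
\[
k^2p-p''=q',\qquad p'(0)=-\beta p(0),\qquad p(b)=q(0)=q(b)=0.
\]
For $\gamma>0$ and $h(z)=\cosh(\gamma(b-z))$, it follows that
\[
(k^2ph-p'h'-qh')'=(k^2-\gamma^2)\,p'h-\gamma^2qh .
\]
We integrate over $(0,b)$ and use $h'(b)=0$ to get
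\begin{equation}\label{identity}
(k^2-\gamma^2)\int_0^bp'h\,dz=\gamma^2\int_0^bqh\,dz-m(\gamma)\,p(0),
\end{equation}
where $m(\gamma)=k^2\cosh(\gamma b)-\beta\gamma\sinh(\gamma b)$.
By \eqref{par}, $m(k)<0\le m(\al)$. Taking $\gamma=k$ in \eqref{identity}
shows that $p(0)\le0$. Taking $\gamma=\al$ then gives \eqref{key}.
\end{proof}

\section{Blow-up of the 3D inviscid model}

\begin{proof}[Proof of Theorem \ref{main}]
Since $u_0$ is bounded and $A>-\infty$, the function $(\log u_0)\phi$ is
integrable. By \eqref{exp}, $\log u-\log u_0$ belongs to
$C^1([0,T_b);C(\overline\Omega))$, and its time derivative is $2\psi_z$.
This justifies differentiating under the integral sign below.

Fix $T\in(0,T_b)$. For $0\le t<T$ put $s=T-t$, $w=2\kappa s^2u^2$ and
\[
M(t)=\int_\Omega\left(2s^2\psi_z+s\log w-s\right)\phi\dV .
\]
We have
\[
(2s^2\psi_z)_t=2s^2\psi_{zt}-4s\psi_z,\qquad
(s\log w-s)_t=4s\psi_z-1-\log w .
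\]
The terms $4s\psi_z$ cancel, and Lemma \ref{weighted} yields
\[
M'(t)=\int_\Omega\left(2s^2\psi_{zt}-1-\log w\right)\phi\dV
\ge\int_\Omega(w-1-\log w)\,\phi\dV\ge0 .
\]
The integrals of $\psi_z\phi$ and $(\log u)\phi$ are bounded on $[0,T]$, and
$s\log s\to0$, so $M(t)\to0$ as $t\uparrow T$. Hence $M(0)\le0$. After
division by $T\int_\Omega\phi\dV$, this reads
\begin{equation}\label{life}
2BT+\log(2\kappa T^2)+2A\le1 .
\end{equation}
Since $B\ge0$, we obtain $T\le e^{-A}\sqrt{e/(2\kappa)}$ for every $T<T_b$,
which is the bound on $T_b$.

As $T_b$ is finite, $\|u(t)\|_{H^2}$ is unbounded by Theorem \ref{local},
or by Lemma \ref{resonant} if $\beta$ is resonant.
\end{proof}

\begin{remark}
Combining \eqref{life} with $e^{2BT}\ge2eBT$ gives
$4\kappa BT_b^3\le e^{-2A}$. This recovers the dependence on $B^{-1/3}$ of the
lifespan bounds in \cite{HSW12}.
\end{remark}

\begin{remark}
The derivation of \eqref{life} uses the domain and the boundary condition only
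through \eqref{key}, with a positive integrable weight. It therefore applies
equally to the semi-infinite domain and to the model with the sign of $\Delta$
reversed, treated in Sections 3.1 and 3.3 of \cite{HSW12}, where \eqref{key}
holds with equality for other $\phi$ and $\kappa$.
\end{remark}

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}
\section*{Appendix A.}

\begin{proof}[Proof of Lemma \ref{elliptic}]
Let $\chi_n=\frac2a\sin\frac{n_1\pi x_1}{a}\sin\frac{n_2\pi x_2}{a}$, and let
$\|\cdot\|$ be the norm of $L^2(0,b)$. Write $f=\sum_nf_n(z)\chi_n(\Bx)$.
Since $f\in H^1_0$, Parseval's identity gives
$\sum_n(\mu_n^2\|f_n\|^2+\|f_n'\|^2)=\|\nabla f\|_{L^2}^2$.
The coefficients of any solution $v\in V$ satisfy
\begin{equation}\label{ode}
\mu_n^2v_n-v_n''=f_n,\qquad v_n'(0)+\beta v_n(0)=0,\qquad v_n(b)=0.
\end{equation}
A homogeneous solution that vanishes at $b$ is a multiple of
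$\sinh(\mu_n(b-z))$, and this function meets the condition at $0$ only if
$\beta=\mu_n\coth(\mu_nb)$. So \eqref{ode} is uniquely solvable, and
$f_n\mapsto v_n$ is bounded from $H^1(0,b)$ to $H^3(0,b)$. In particular, $v$
is unique. We claim that, with $C$ independent of $n$,
\begin{equation}\label{mode}
\sum_{j=0}^3\mu_n^{6-2j}\|v_n^{(j)}\|^2
\le C\left(\mu_n^2\|f_n\|^2+\|f_n'\|^2\right).
\end{equation}
Only finitely many $n$ have $\mu_n<2\beta$, so we may assume $\mu_n\ge2\beta$.
Put $E=\mu_n^2\|v_n\|^2+\|v_n'\|^2$. Then
$v_n(0)^2=-2\int_0^bv_nv_n'\,dz\le E/\mu_n$, and testing \eqref{ode} with
$v_n$ gives
\[
E=\beta v_n(0)^2+\int_0^bf_nv_n\,dz\le\frac E2+\frac{\|f_n\|\sqrt E}{\mu_n}.
\]
Thus $\mu_n\sqrt E\le2\|f_n\|$, which bounds the terms $j=0,1$ in
\eqref{mode}. The other two follow from $v_n''=\mu_n^2v_n-f_n$ and its
derivative.

For each multi-index $\sigma$, the functions $\p_\Bx^\sigma\chi_n$ are
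orthogonal in $L^2(\Ox)$, with norms at most $\mu_n^{|\sigma|}$. Since
$\mu_n\ge k$, summing \eqref{mode} shows that $v=\sum_nv_n\chi_n$ converges in
$H^3$ and that $\|v\|_{H^3}\le C\|f\|_{H^1}$. Every term lies in $V$, so
$v\in V$, and $-\Delta v=f$.
\end{proof}

\section*{Appendix B.}
\setcounter{section}{2}
\setcounter{lemma}{0}

For resonant $\beta$, equation \eqref{eq-psi} has a solvability condition, and
some data admit no solution. The continuation criterion still holds for those
that do.

\begin{lemma}\label{resonant}
Let $\beta>k\coth(kb)$ be resonant, and let $u_0\in W$ be positive in $\Omega$.
A solution on a finite interval $[0,T_b)$ with $u$ bounded in $H^2$ extends
past $T_b$.
\end{lemma}

\begin{proof}
Let $N\subset V$ be spanned by the finitely many functions
$\sinh(\mu_n(b-z))\chi_n$ with $\mu_n\coth(\mu_nb)=\beta$. In these modes,
project $f_n$ off the kernel of the self-adjoint problem \eqref{ode}, and take
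the solution orthogonal to that kernel. Appendix A then gives a bounded map
$\K:H^1_0\to V$ such that, for $v\in V$, the equation $-\Delta v=f$ holds
exactly when $f\perp N$ in $L^2$ and $v-\K f\in N$.

Define $\Theta$ by $\Theta_{tt}=\K(u^2)_z$, $\Theta(0)=0$,
$\Theta_t(0)=\psi_0$. Then $\eta=\int_0^t\psi\,d\tau-\Theta$ lies in $N$, and
$u=u_0e^{2(\Theta+\eta)_z}$ by \eqref{exp}. Integrating by parts, the condition
$(u^2)_z\perp N$ says that $\eta$ is a critical point on $N$ of
\[
J_\Theta(\eta)=\int_\Omega u_0^2\,e^{4(\Theta+\eta)_z}\dV .
\]
The mode $n=(1,1)$ is not resonant. So for $0\ne\zeta\in N$, the nonzero
function $\zeta_z$ is orthogonal to $\phi_1>0$, and is therefore positive on an
open set. It follows that, for every $\Theta\in V$, the function $J_\Theta$ has
positive definite Hessian and tends to infinity along every ray in $N$. It
thus has exactly one critical point $G(\Theta)$, and $G:V\to N$ is smooth by
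the implicit function theorem. Hence
\[
\Theta_{tt}=\K\,\p_z\big(u_0^2\,e^{4(\Theta+G(\Theta))_z}\big),
\]
an ODE in $V$ whose right side is smooth because $H^2$ is a Banach algebra.
Conversely, any solution of this ODE gives a solution of the model through
$u=u_0e^{2(\Theta+G(\Theta))_z}$ and $\psi=(\Theta+G(\Theta))_t$. If $u$ is
bounded in $H^2$, then $\Theta_{tt}$ is bounded in $V$. So $(\Theta,\Theta_t)$
has a limit at $T_b$, and Picard's theorem extends the solution.
\end{proof}

\begin{thebibliography}{9}

\bibitem{HL09}
T.~Y. Hou and Z. Lei, On the stabilizing effect of convection in
three-dimensional incompressible flows, \emph{Comm. Pure Appl. Math.}
\textbf{62} (2009), 501--564.

\bibitem{HL12}
T.~Y. Hou and Z. Lei, Finite time blow-up of a 3D model for incompressible
Euler equations, arXiv:1203.5151.

\bibitem{HLLWZ}
T.~Y. Hou, Z. Lei, G. Luo, S. Wang and C. Zou, On finite time singularity and
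global regularity of an axisymmetric model for the 3D Euler equations,
arXiv:1203.2980.

\bibitem{HLSWY}
T.~Y. Hou, C. Li, Z. Shi, S. Wang and X. Yu, On singularity formation of a
nonlinear nonlocal system, \emph{Arch. Ration. Mech. Anal.} \textbf{199}
(2011), 117--144.

\bibitem{HSW12}
T.~Y. Hou, Z. Shi and S. Wang, On singularity formation of a 3D model for
incompressible Navier-Stokes equations, \emph{Adv. Math.} \textbf{230} (2012),
607--641; arXiv:0912.1316.

\bibitem{Kaplan}
S. Kaplan, On the growth of solutions of quasi-linear parabolic equations,
\emph{Comm. Pure Appl. Math.} \textbf{16} (1963), 305--330.

\bibitem{MP01}
E. Mitidieri and S.~I. Pohozaev, A priori estimates and blow-up of solutions to
nonlinear partial differential equations and inequalities,
\emph{Proc. Steklov Inst. Math.} \textbf{234} (2001), 1--362.

\end{thebibliography}

\end{document}
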